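\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\wt}{\widetilde}

\title{A converse to Ax-Schanuel for commutative Galois groups}
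\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a flat principal connection whose Galois group is virtually commutative. We prove that an algebraic subvariety transverse to one horizontal leaf meets a dense open set of leaves. This follows from a theorem on abelian integrals in any dimension: the inverse of the map obtained by integrating $n$ independent closed rational $1$-forms has no natural boundary.

As a consequence, for every semiabelian variety, Zilber's Exponential-Algebraic Closedness holds for a dense open set of translates of each rotund variety. We do not prove the conjecture itself.

The proof combines a Radon transform, Morse theory on the dual projective space and a vanishing theorem for twisted de Rham cohomology.
\end{abstract}

\maketitle

\section{Introduction}

The Ax-Schanuel theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN} explains when an algebraic variety meets a leaf of a flat connection in too large a dimension. This paper is about the converse problem, known as existential closedness: do the intersections predicted by the dimensions exist? Let $G$ be a connected complex algebraic group and $P\to Y$ a $G$-principal bundle over a smooth irreducible variety. Here is the main result; its terms are defined just below.

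\begin{thmx}\label{thmA}
Let $\nabla$ be a flat $G$-principal connection on $P\to Y$, with arbitrary singularities at infinity. Assume that the identity component of $\Gal(\nabla)$ is commutative. Let $V\subset P$ be a smooth irreducible locally closed subvariety which is transverse to a horizontal leaf at some point. Then the developing map $\dev\colon\wt V\to G$ has the Iversen property. In particular, the union of the leaves meeting $V$ contains a dense open subset of $P$.
\end{thmx}

Topological terms refer to the Euclidean topology, and $\wt V$ is the universal cover. The \emph{developing map} records the leaf through a point (see Subsection \ref{sub:dev}). A holomorphic map $\phi\colon M\to M'$ has the \emph{Iversen property} if, for every connected open set $U\subset M'$, every connected component of $\phi^{-1}(U)$ has dense image in $U$. This is much stronger than having dense image. It implies that every local inverse of $\phi$ can be continued along a path arbitrarily close to any given one. The name comes from Iversen's theorem on meromorphic functions of one variable \cite{Iv}.

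\begin{rem}
Some hypothesis on the Galois group is necessary. The conclusion fails for the connection attached to the $j$-function, because $j$ has a natural boundary (Example \ref{ex:j}).
\end{rem}

We deduce Theorem \ref{thmA} from a statement about abelian integrals.

\begin{thmx}\label{thmB}
Let $\theta_1,\dots,\theta_n$ be closed regular $1$-forms on a smooth irreducible variety $V$, linearly independent at some point. Then
$$F=\Big(\int\theta_1,\dots,\int\theta_n\Big)\colon\wt V\longrightarrow\C^n$$
has the Iversen property.
\end{thmx}

The variety need not be complete, and nothing is assumed about the periods or the poles of the forms. For exact forms the density of the image is Chevalley's theorem. For entire forms on $\C^2$ it is false, as Fatou-Bieberbach maps show.

Our main application concerns exponential equations. Let $A$ be a complex semiabelian variety. An irreducible subvariety $V\subset\Lie(A)\times A$ is \emph{rotund} if, for every connected algebraic subgroup $A'\subset A$, its image in $\Lie(A/A')\times A/A'$ has dimension at least $\dim A/A'$. The Exponential-Algebraic Closedness conjecture \cite{Zi,BK} predicts that a rotund variety which is also \emph{free} meets the graph of $\exp_A$.

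\begin{corx}\label{corC}
Let $V\subset\Lie(A)\times A$ be a rotund locally closed subvariety. There is a dense open set $O\subset A$ such that, for every $a\in O$, the condition
$$\big(z,\exp_A(z)+a\big)\in V$$
has a solution $z$. Moreover $O$ meets every connected open subset of $A$ in a connected set.
\end{corx}

For instance, every rotund subvariety of $\C^n\times(\C^*)^n$ contains, for each $\varepsilon>0$, a point $(z,w)$ with $|w_ie^{-z_i}-1|<\varepsilon$ for all $i$. This falls short of the conjecture, which asks for $\varepsilon=0$. Remark \ref{rem:limit} explains where the method stops.

We also obtain results on the rational $(G,G/B)$-structures of \cite[Section 3.2]{BCFN} and on foliations.

\begin{corx}\label{corD}
Consider a rational $(G,G/B)$-structure, regular on $Y$, whose Galois group has commutative identity component. Then its charts $\wt Y\to G/B$ have the Iversen property. Thus its uniformizers have no natural boundary.
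\end{corx}

\begin{corx}\label{corE}
Consider a foliation of codimension $n$ defined by $n$ closed rational $1$-forms. Let $T_0,T_1$ be smooth locally closed subvarieties of dimension $n$ on which the forms are regular and pointwise independent. Then a holonomy germ from $(T_0,p)$ to $T_1$ can be continued analytically along paths arbitrarily close to any given path in $T_0$ starting at $p$.
\end{corx}

\subsection{Earlier work}

\subsubsection*{Work on Zilber's conjectures}
By Bays and Kirby \cite{BK}, Exponential-Algebraic Closedness implies that the complex exponential field is quasiminimal. Exact solutions have been found under hypotheses on the shape of $V$. These include a dominant projection to the Lie algebra \cite{BrM,AKM}, a one-dimensional projection \cite{MM}, and products of a linear space with a subvariety of a torus \cite{Ga}. For an arbitrary rotund subvariety of $\C^n\times(\C^*)^n$, Kirby \cite{Ki19} used Ax's theorem to show that the solvable translates have non-empty interior. To our knowledge their density does not appear in the literature. The gap between the two statements is the Fatou-Bieberbach phenomenon, which Zilber had singled out as an obstruction to quasiminimality; see Frank \cite{Fr}.

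\subsubsection*{Work on one closed form}
Simpson \cite{Si} proved Lefschetz theorems for the leaves of a holomorphic $1$-form. Calsamiglia, Deroin, Frankel and Guillot \cite{CDFG} showed that holonomy germs of algebraic foliations can have natural boundaries. They also showed that, for a closed meromorphic form on $\PP^2$, germs between rational curves have only countably many singularities. Corollary \ref{corE} has a weaker conclusion than theirs but holds in every codimension.

\subsubsection*{Sources of the method}
Morse theory cannot be applied directly to $\|F\|$, whose behaviour at infinity we do not control. We study instead the linear combinations $\lambda\cdot F$, for $[\lambda]\in\PP^{n-1}$. This is a Radon transform in the spirit of Brylinski \cite{Bry}. Each $\lambda\cdot F$ is the integral of a single closed form and can be resolved. The resolution degenerates only along algebraic subsets of $\PP^{n-1}$, and plurisubharmonic weights keep us away from them. We then use the index estimate of Andreotti and Frankel \cite{AF} and the bumping method of Andreotti and Grauert \cite{AG}.

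The critical points at infinity are controlled by Proposition \ref{prop:GV}, an analogue of generic vanishing \cite{GL}. Its proof relates vanishing cycles to a formal twisted de Rham complex. That idea is due to Kontsevich. It was established for regular functions by Sabbah and Saito \cite{SS}, and is developed for closed forms by Kontsevich and Soibelman \cite{KS}. We prove the version that we need.

\subsection{Organization of the paper}
Section \ref{sec:dev} collects formal facts on developing maps. In Section \ref{sec:inf} we resolve families of closed forms and define their critical groups, which we bound in Section \ref{sec:GV}. Theorem \ref{thmB} is proved in Section \ref{sec:proof}. Theorem \ref{thmA} and Corollaries \ref{corD} and \ref{corE} are derived in Section \ref{sec:conn}, and Corollary \ref{corC} in Section \ref{sec:exp}.

\section{Developing maps and the Iversen property}\label{sec:dev}

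Varieties are defined over $\C$, and cohomology has coefficients in $\C$ unless stated otherwise. We use the formalism of cohomology with compact supports and of nearby cycles as in \cite{KSch}. We often use that a half-open interval has no compactly supported cohomology with locally constant coefficients.

\subsection{The developing map}\label{sub:dev}
Let $\nabla$ be a flat $G$-principal connection on $P\to Y$, with connection form $\Omega$. Choose a horizontal section $\sigma$ over $\wt Y$. Every point of $P\times_Y\wt Y$ can be written uniquely as $\sigma(y)\cdot g$. For $V\subset P$ smooth and irreducible, lift $\wt V$ to $P\times_Y\wt Y$ and let $\dev\colon\wt V\to G$ be the coordinate $g$. It is a submersion exactly where $V$ is transverse to the leaves.

The Zariski closure $Z$ of the leaf $\sigma(\wt Y)$ is a principal bundle over $Y$ under an algebraic subgroup $H\subset G$, which is the Galois group. The restriction of $\Omega$ to $Z$ takes values in $\Lie(H)$; see \cite[Section 2]{BCFN}.

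\begin{exam}\label{ex:j}
Take $Y=\C\setminus\{0,1728\}$ and $G=\mathrm{PSL}_2(\C)$. Let $P$ be the bundle of $2$-jets of the charts $t=g\circ j^{-1}$, for $g\in G$. The hypersurface $\{t=i\}$ is transverse to the leaves. It can meet the leaf of $g\circ j^{-1}$ only if $i\in g(\mathbb H)$, and this fails on a non-empty open subset of $G$.
\end{exam}

\subsection{Basic facts about the Iversen property}

\begin{lem}\label{lem:formal}
Let $\phi\colon M\to M'$ and $m\colon M'\to M''$ be holomorphic maps of manifolds.
\begin{itemize}
\item[(a)] The Iversen property of $\phi$ is unchanged if $M$ is replaced by a covering space.
\item[(b)] If $\phi$ has the property and $m$ is a locally trivial fibration, then $m\circ\phi$ has it.
\item[(c)] If $m\circ\phi$ has the property and $m$ is a local biholomorphism, then $\phi$ has it.
\item[(d)] Let $E\subset M'$ be a closed analytic subset such that $E$ and $\phi^{-1}(E)$ are nowhere dense. If $\phi$ has the property over $M'\setminus E$, then $\phi$ has it.
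\item[(e)] Let $M'=\C^n$. Suppose that for all concentric open balls $U\subset U'$, every component of $\phi^{-1}(U')$ meets $\phi^{-1}(U)$. Then $\phi$ has the property.
\item[(f)] If $\phi$ has the property, every path starting at $\phi(p)$ is a uniform limit of images of paths starting at $p$.
\end{itemize}
\end{lem}

\begin{proof}
Under a locally trivial fibration, each component of the preimage of a connected open set maps onto that set. This gives (a) and (b). Part (d) holds because $U\setminus E$ is connected when $U$ is.

Let $C$ be a component of $\phi^{-1}(U)$ and let $\Sigma$ be the closure of $\phi(C)$ in $U$. For (c) and (e) it suffices to show that $\Sigma$ is open. Let $u\in\Sigma$. In (c), choose a small connected neighbourhood $U_1\subset U$ of $u$ on which $m$ is injective and which is a component of $m^{-1}(m(U_1))$. Then $C$ contains a component of $(m\circ\phi)^{-1}(m(U_1))$ lying over $U_1$, so $U_1\subset\Sigma$. In (e), suppose that the ball of radius $3r$ about $u$ lies in $U$, and let $\|u'-u\|<r$. Then $C$ contains a component of the preimage of the ball of radius $2r$ about $u'$. Hence $u'\in\Sigma$.

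For (f), cover the path by a chain of small balls and use the property in each ball to reach the next one.
\end{proof}

\subsection{Reduction to coframes}\label{sub:red}
In the situation of Theorem \ref{thmB}, a component of $F^{-1}(U)$ contains a point where the $\theta_i$ are independent. Through its image in $V$ passes a smooth irreducible affine subvariety of dimension $n$ on which they are independent everywhere. It suffices to prove the theorem for such subvarieties.

So until the end of Section \ref{sec:proof} we assume that \emph{$V$ is affine of dimension $n\geq1$ and $\theta_1,\dots,\theta_n$ is a basis of $\Omega^1_V$}. Let $\Lambda\subset\C^n$ be the group of periods, which is finitely generated. Let $\pi\colon\widehat V\to V$ be the corresponding $\Lambda$-covering. By Lemma \ref{lem:formal}(a) we may regard $F$ as a map on $\widehat V$. For $\lambda\in\C^n\setminus\{0\}$ we put
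$$\theta_\lambda=\lambda_1\theta_1+\dots+\lambda_n\theta_n .$$
This is a closed form without zeros on $V$.

\section{Closed forms at infinity}\label{sec:inf}

\subsection{Good models}

\begin{defn}
Let $\alpha$ be a closed regular $1$-form without zeros on $V$. A \emph{good model} of $\alpha$ consists of a smooth projective compactification $X$ of $V$, whose boundary $D$ is a simple normal crossing divisor, and of effective divisors $D_0,D_\infty$ with disjoint supports contained in $D$, such that $\alpha$ is a nowhere vanishing section of
$$\Omega^1_X(\log D)(D_\infty-D_0).$$
\end{defn}

\begin{lem}\label{lem:model}
Good models exist.
\end{lem}

\begin{proof}
Start with any compactification with simple normal crossing boundary. Locally $\alpha=dh+\sum r_i\,dx_i/x_i$, where the $x_i$ are equations of the components of $D$, the $r_i$ are constants, and $h$ is meromorphic with poles on $D$. The function $h$ is well defined up to a holomorphic function. So the fractional ideals $(1,h)$ glue to a coherent sheaf, which is algebraic by GAGA and trivial on $V$. After blowing up over $D$ we may assume that it is $\mathcal O(D_\infty)$. At a point of $D_\infty$ it is generated by $h$, so $h=vx^{-m}$ with $v$ a unit. Then $x^m\alpha$ is a logarithmic form whose residues at this point are the numbers $-m_iv$, and it does not vanish there.

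Let $C$ be the zero set of $\alpha$ as a section of $\Omega^1_X(\log D)(D_\infty)$. It is a compact subvariety of $D\setminus D_\infty$. Near a point of $C$ the $r_i$ vanish, so $\alpha$ has a holomorphic primitive. This primitive is locally constant on $C$, since $C$ consists of critical points of its restrictions to the strata of $D$. Hence $\alpha=df$ on a neighbourhood of $C$, with $f$ holomorphic and $f|_C=0$. Outside $C$, the hypersurface $f=0$ is smooth and transverse to the strata of $D$.

Apply embedded resolution near $C$, in the form that does not modify points which are already resolved \cite[Section 12]{BM}. The centres lie over $C$. They are compact, hence algebraic, and $V$ is unchanged. Afterwards $\operatorname{div}(f)$ is the sum of a compact divisor $D_0$ supported on $D$ and a smooth hypersurface transverse to $D$. The latter has multiplicity one because $\alpha$ has no zeros on $V$. Near a zero of $f$ we therefore have coordinates in which
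\begin{equation}\label{eq:normal}
f=x^a\ \ (a\neq0)\qquad\text{or}\qquad f=x^ay,
\end{equation}
where $x^a$ is an equation of $D_0$ and $y$ is not a boundary coordinate. In both cases $x^{-a}df$ is a logarithmic form without zeros.
\end{proof}

\begin{lem}\label{lem:strata}
There is a finite partition of $\PP^{n-1}$ into strata $S_1,\dots,S_m$, with every $S_1\cup\dots\cup S_i$ Zariski closed, such that each stratum $S$ has the following properties.
\begin{enumerate}
\item $S$ is smooth and irreducible, and $S=\overline S\setminus\{h=0\}$ for a homogeneous polynomial $h$ divisible by a coordinate $\lambda_j$. We view $S$ in $\C^n$ by setting $\lambda_j=1$.
\item Every point of $S$ lies in a coordinate ball $B\subset S$ over which the forms $\theta_\lambda$ have a family of good models. That is, there are a proper holomorphic submersion $\X\to B$ and relative divisors $\D,\D_0,\D_\infty$, with $\D$ of relative simple normal crossings and $\X\setminus\D=V\times B$, whose fibre at each $\lambda$ is a good model of $\theta_\lambda$.
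\end{enumerate}
\end{lem}

\begin{proof}
By Noetherian induction it suffices to find such an $S$ as an arbitrarily small dense open subset of a given irreducible $\overline S$. Choose $\lambda\in\overline S$ generic over a countable algebraically closed field of definition of the data. A good model of $\theta_\lambda$ is defined over a finitely generated extension of that field. So it spreads out to a family of good models over a variety $S'$ dominating $\overline S$. After shrinking, $S'$ is smooth and surjective over an open set $S$ as in (1). Pulling back along local holomorphic sections of $S'\to S$ gives (2).
\end{proof}

\subsection{Tubes and critical groups}\label{sub:tubes}
Fix a stratum $S$, a point $\lambda_0\in S$ and a family as in Lemma \ref{lem:strata}. Write $\alpha$ for the relative form $\theta_\lambda$ on $\X$, and put
$$g(p,\lambda)=\lambda\cdot F(p)\qquad\text{on }\widehat V\times S.$$

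The residues of $\alpha$ are constant along the fibres, and those of the components meeting $\D_0$ vanish. So near $\D_0$ the form $\alpha$ is the relative differential of a unique holomorphic function $f$ vanishing on $\D_0$. Along a component of $\D_0$, the order of $f$ equals the order of $df$ as a logarithmic form. Thus $f=x^av$, where $dv+v\sum a_i\,dx_i/x_i$ has no zeros. Either $v$ is a unit or it can be taken as a coordinate $y$. So \eqref{eq:normal} holds in suitable coordinates relative to $B$.

In these coordinates, vector fields on $B$ have obvious lifts which are tangent to $\D$ and annihilate $f$. Glue the lifts by a partition of unity and integrate. After shrinking $B$, a neighbourhood of $\D_0$ is diffeomorphic over $B$ to $U_0\times B$, in such a way that $\D$ and $f$ are pulled back from $U_0$. Here $U_0$ is a neighbourhood of $D_0$ in the fibre $(X,D,D_0,D_\infty)$ at $\lambda_0$.

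Choose a smooth proper function $\rho\colon U_0\to[0,\infty)$ vanishing on $D_0$. Let $c>0$ be a regular value of $\rho$ on every stratum of $\{f=0\}\setminus D_0$. For small $\varepsilon>0$, the map $(f,\rho)$ is a submersion on every stratum of $(U_0,D)$ along the \emph{side} $\{\rho=c,\ |f|\leq2\varepsilon\}$. We put
$$N=\{\rho\leq c,\ |f|\leq2\varepsilon\},\qquad N^\circ=N\setminus D .$$
The set $N$ is a compact neighbourhood of $D_0$. We say that $B$, with these choices, is a \emph{good ball of width $\varepsilon$}.

\begin{lem}\label{lem:fields}
There are smooth real vector fields $\zeta_1,\zeta_2$ on $\X\setminus\D_0$, tangent to the fibres and to the components of $\D$, such that $\alpha(\zeta_1)=1$ and $\alpha(\zeta_2)=i$ on $V\times B$, and $\zeta_1\rho=\zeta_2\rho=0$ near the side of $N\times B$.
\end{lem}

\begin{proof}
Outside $\D_0$, the form $\alpha$ is a nowhere vanishing section of $\Omega^1_{\X/B}(\log\D)(\D_\infty)$. So it locally takes the value $1$ on a holomorphic logarithmic vector field. Near the side, the submersivity of $(f,\rho)$ allows us to impose the last condition as well. All the conditions are preserved by partitions of unity.
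\end{proof}

The flows of these fields make $f\colon(N,N\cap D)\to\C$ a locally trivial fibration over $\{0<|f|<2\varepsilon\}$. They also trivialize it locally near each point of $\{f=0\}\setminus D_0$.

The preimage of $N^\circ\times B$ in $\widehat V\times B$ is a locally finite disjoint union of closed sets $N_\nu\times B$. Each $N_\nu$ is a connected, possibly infinite, covering of a component of $N^\circ$. Since $g$ and $f$ have the same relative differential,
\begin{equation}\label{eq:gnu}
g=f+g_\nu(\lambda)\qquad\text{on }N_\nu\times B,
\end{equation}
for a holomorphic function $g_\nu$ on $B$. We think of the $g_\nu(\lambda)$ as the critical values at infinity of $\lambda\cdot F$. They may be dense in $\C$.

\begin{defn}
The \emph{critical groups} are the cohomology groups of the complexes
$$\Phi_\nu=R\Gamma_c\big(N_\nu\cap f^{-1}[0,\varepsilon)\big).$$
\end{defn}

By local triviality, we get isomorphic groups if $[0,\varepsilon)$ is shortened or rotated about $0$.

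\section{A vanishing theorem for the critical groups}\label{sec:GV}

The divisor $D_0$ has dimension $n-1$, so a priori the critical groups could be non-zero up to degree $2n-1$. We show that high degrees occur only on small strata.

\begin{prop}\label{prop:GV}
If $S$ has codimension $k$ in $\PP^{n-1}$, then $H^j(\Phi_\nu)=0$ for all $j>n+k$ and all $\nu$.
\end{prop}

\subsection{Reduction to rank one}
For a local system $L$ on $V$, put $\Phi(L)=R\Gamma_c(N^\circ\cap f^{-1}[0,\varepsilon),L)$. This can be computed in the fibre at any $\lambda\in B$, because the corresponding embeddings of $N^\circ$ in $V$ are isotopic.

We have $\bigoplus_\nu\Phi_\nu=\Phi(\pi_!\C)$, and $\pi_!\C$ is a local system of free $\C[\Lambda]$-modules of rank one. For $0\leq\eta<\varepsilon$, the fibre $N^\circ\cap f^{-1}(\eta)$ is the complement of normal crossing submanifolds in a compact manifold with boundary. So the cohomology modules of $\Phi(\pi_!\C)$ are finitely generated. The highest non-zero one has a non-zero fibre at some character of $\Lambda$. By the projection formula, that fibre is the cohomology of $\Phi(L)$ in the same degree, for some $L$ of rank one over $\C$. It therefore suffices to prove that
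\begin{equation}\label{eq:goal}
H^j(\Phi(L))=0\qquad\text{for }j>n+k\text{ and }L\text{ of rank one.}
\end{equation}

Fix $L$, and let $(E,\nabla)$ be the algebraic line bundle with regular connection on $V$ that corresponds to $L^\vee$ \cite{De}. Let $k_0\subset\C$ be a countable algebraically closed field over which $V$, the $\theta_i$, $\overline S$ and $(E,\nabla)$ are defined. Choose $\lambda\in B$ generic over $k_0$. For the rest of this section, $\alpha=\theta_\lambda$ and $(X,D,D_0,D_\infty)$ is the fibre at this $\lambda$. We prove \eqref{eq:goal} by means of three lemmas.

\subsection{Twisted de Rham cohomology}

\begin{lem}\label{lem:koszul}
If $t\in\C$ is transcendental over $k_0(\lambda)$, the complex $\big(\Gamma(V,\Omega^\bullet\otimes E),\nabla+t\alpha\big)$ has no cohomology in degrees less than $n-k$.
\end{lem}

\begin{proof}
Let $R=k_0[\ell_1,\dots,\ell_n]$ and consider the complex of free $R$-modules
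$$C^\bullet=\big(\Gamma(V_{k_0},\Omega^\bullet\otimes E)\otimes_{k_0}R,\ \nabla+\textstyle\sum\ell_i\theta_i\big).$$
The $\theta_i$ are a basis of $\Omega^1_V$. So exterior multiplication by $\sum\ell_i\theta_i$ is the Koszul differential of the regular sequence $\ell_1,\dots,\ell_n$, and it is exact in degrees less than $n$. Given a cocycle of $C^\bullet$ in such a degree, we can remove its leading homogeneous part in $\ell$ by subtracting a coboundary. By induction, it is a coboundary. Thus $C^\bullet$ is a free resolution of $M=H^n(C^\bullet)$.

The point $t\lambda$ is generic over $k_0$ in the cone over $\overline S$. Its ideal $\mathfrak p\subset R$ has height $k$. Evaluation at $t\lambda$ makes $\C$ an $R_{\mathfrak p}$-module, and the cohomology in degree $i$ of the complex in the statement is $\operatorname{Tor}_{n-i}^{R_{\mathfrak p}}(M_{\mathfrak p},\C)$. It vanishes for $n-i>k$, since $R_{\mathfrak p}$ has global dimension $k$.
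\end{proof}

Let $(\LL,\nabla)$ be the logarithmic extension to $X$ of the connection with horizontal sections $L$, whose residues have real part in $(0,1]$. Put
$$\K^p=\Omega^p_X(\log D)\big((p-n)D_\infty\big)\otimes\LL .$$
We write $\K^p((\hbar))$ for the analytic sheaf $\K^p[[\hbar]][\hbar^{-1}]$.

\begin{lem}\label{lem:hbar}
We have $H^j\big(D_0,(\K^\bullet((\hbar)),\nabla-\hbar^{-1}df)|_{D_0}\big)=0$ for $j>n+k$. The restriction is the topological one, to the support of $D_0$.
\end{lem}

\begin{proof}
The bundle $\LL'=\LL^\vee(-D)$ extends $E$, and its residues have real part in $[0,1)$. Put $\K'^p=\Omega^p_X(\log D)(pD_\infty)\otimes\LL'$. We claim that, for $t$ outside a countable set, the inclusion
$$(\K'^\bullet,\nabla+t\alpha)\longrightarrow(\Omega^\bullet_X(*D)\otimes\LL',\nabla+t\alpha)$$
is a quasi-isomorphism. Raise the order of the poles one component at a time, first along $D_\infty$. There the differential of each successive quotient is exterior multiplication by $t\alpha$, which is exact. Having allowed all poles along $D_\infty$, consider another component. Contraction with $x\partial_x$, where $x$ is its equation, shows that the scalar $\operatorname{Res}\nabla+t\operatorname{Res}\alpha-m$ is null-homotopic on the quotient of pole order $m\geq1$. These scalars are non-zero for $t$ outside a countable set. This proves the claim.

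Fix such a $t$, transcendental over $k_0(\lambda)$. By Lemma \ref{lem:koszul}, $H^i(X,\K'^\bullet)=0$ for $i<n-k$. Exterior product is a morphism of complexes
$$(\K'^\bullet,\nabla+t\alpha)\otimes(\K^\bullet,\nabla-t\alpha)\longrightarrow(\Omega^\bullet_X,d),$$
under which $\K'^p$ and $\K^{n-p}$ are Serre dual. Filtering by degree, we see that it induces a perfect pairing of hypercohomology groups with values in $H^{2n}(X,\C)$. Hence $H^j(X,(\K^\bullet,\nabla-t\alpha))=0$ for $j>n+k$.

The $\C[\hbar]$-module $M^j=H^j(X,(\K^\bullet[\hbar],\hbar\nabla-\alpha))$ is finitely generated. Its quotient by $\hbar-t^{-1}$ embeds in the group just considered. So $M^j$ is torsion for $j>n+k$. By GAGA, Cartan's Theorem B and the compactness of $X$, we have $H^q(X^{\rm an},\K^p((\hbar)))=H^q(X,\K^p)\otimes\C((\hbar))$. Comparing spectral sequences gives
$$H^j\big(X^{\rm an},(\K^\bullet((\hbar)),\hbar\nabla-\alpha)\big)=M^j\otimes_{\C[\hbar]}\C((\hbar))=0\qquad(j>n+k).$$
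Finally, outside $D_0$, exterior multiplication by $\alpha$ on $\K^\bullet$ has a local contracting homotopy. Its anticommutator with $\hbar\nabla-\alpha$ is $-1+O(\hbar)$, which is invertible. So the complex is exact outside $D_0$, and its hypercohomology can be computed on $D_0$.
\end{proof}

\subsection{Comparison with nearby cycles}
Let $L_!$ be the extension of $L$ by zero to $X$. Let $\Psi$ be the restriction to $D_0$ of the nearby cycle complex $\psi_f(L_!)$, and let $T$ be its monodromy.

\begin{lem}\label{lem:mellin}
We have $H^{j-1}(D_0,\Psi)=0$ for $j>n+k$.
\end{lem}

\begin{proof}
All sheaves are restricted to $D_0$, near which $\K^p=\Omega^p_X(\log D)\otimes\LL$. Let $\widehat\K^p$ be the $f$-adic completion. For $\gamma\in\C$ put $\nabla_\gamma=\nabla+\gamma\,df/f$.

We begin with two local observations. At a point of $D_0$, take coordinates as in \eqref{eq:normal} with $a_1>0$, and a generator $e$ of $\LL$ with $\nabla e=\sum r_i\,dx_i/x_i\otimes e$. Expand forms in powers of $x_1$, using the logarithmic basis. The anticommutator of $\nabla_\gamma$ with contraction by $x_1\partial_{x_1}$ multiplies the coefficient of $x_1^m$ by $m+r_1+\gamma a_1$. For $\gamma=0$ and $m\geq0$ this is never zero, so
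\begin{equation}\label{eq:acyclic}
(\widehat\K^\bullet,\nabla)\text{ is exact.}
\end{equation}
In general it is zero for at most one $m\in\Z$, and the operator is invertible on the forms whose coefficient of that power vanishes. The possible coefficients of $x_1^m$ are the same in $\K^\bullet[1/f]$ and in $\widehat\K^\bullet[1/f]$, because $x_1$ divides $f$. So
\begin{equation}\label{eq:conv}
(\K^\bullet[1/f],\nabla_\gamma)\longrightarrow(\widehat\K^\bullet[1/f],\nabla_\gamma)\text{ is a quasi-isomorphism.}
\end{equation}

The operator $\vartheta_\gamma=\hbar\partial_\hbar+\hbar^{-1}f+\gamma$ is an injective endomorphism of the complex of Lemma \ref{lem:hbar}. By that lemma its cokernel $Q_\gamma$ satisfies
\begin{equation}\label{eq:Q}
H^j(D_0,Q_\gamma)=0\qquad\text{for }j>n+k.
\end{equation}
We identify $Q_\gamma$ using the formula $\vartheta_\gamma(\hbar^m\omega)=(m+\gamma)\hbar^m\omega+\hbar^{m-1}f\omega$.

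Suppose that $\gamma\notin\Z$. Choose non-zero numbers $c_m$, for $m\in\Z$, with $c_{m-1}=-(m+\gamma)c_m$. Then
\begin{equation}\label{eq:mu}
\sum\hbar^m\omega_m\longmapsto\sum c_mf^m\omega_m
\end{equation}
is a surjective morphism of complexes onto $(\widehat\K^\bullet[1/f],\nabla_\gamma)$, and it vanishes on the image of $\vartheta_\gamma$. If a series lies in its kernel, the lowest coefficient is divisible by $f$. It can then be removed by subtracting an element of the image of $\vartheta_\gamma$. Iterating, we see that the kernel is exactly this image. So $Q_\gamma\cong(\widehat\K^\bullet[1/f],\nabla_\gamma)$.

Suppose that $\gamma=0$. Then $\vartheta_0$ maps the subcomplex $\bigoplus_{m\leq0}\hbar^m\K^\bullet$ into the subcomplex $\bigoplus_{m<0}\hbar^m\K^\bullet$, and the induced map of quotients is injective. Use \eqref{eq:mu} separately in the ranges $m<0$ and $m\geq0$. It identifies the two cokernels with $\K^\bullet[1/f]/\K^\bullet$ and $\widehat\K^\bullet$. By \eqref{eq:acyclic}, both $Q_0$ and $(\widehat\K^\bullet[1/f],\nabla)$ are quasi-isomorphic to $\K^\bullet[1/f]/\K^\bullet$.

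In either case \eqref{eq:conv} gives $Q_\gamma\simeq(\K^\bullet[1/f],\nabla_\gamma)$. This complex has arbitrary poles along $\{f=0\}$, and logarithmic poles with residues of positive real part along the rest of $D$. By the comparison theorem for logarithmic connections along a normal crossing divisor \cite{De,EV}, it represents $R\iota_*(L_!\otimes\C f^{-\gamma})$, where $\iota$ is the inclusion of $\{f\neq0\}$. The Wang sequence and \eqref{eq:Q} now show that $T-\mu$ is surjective on $H^{j-1}(D_0,\Psi)$ for $j>n+k$. Here $\mu=e^{\pm2\pi i\gamma}$, the sign depending on the convention for $T$, and $\mu$ takes every value in $\C^*$. The group is finite dimensional and $T$ is invertible on it. So it is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:GV}]
Let $\mathcal G=Rf_*(L_!|_N)$. Then $\Phi(L)[1]$ is the cone of the specialization map from the stalk of $\mathcal G$ at $0$ to a nearby stalk. Since $f|_N$ is proper, this is the hypercohomology of the vanishing cycle complex of $L_!|_N$. That complex is zero outside $D_0$, by the local triviality noted after Lemma \ref{lem:fields}. On $D_0$ it equals $\Psi$, because $L_!$ vanishes there. So $H^j(\Phi(L))=H^{j-1}(D_0,\Psi)$, and Lemma \ref{lem:mellin} gives \eqref{eq:goal}.
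\end{proof}

\section{Proof of the Iversen property for abelian integrals}\label{sec:proof}

\begin{thm}\label{thm:shell}
For all $0<r<r'$ we have $H^{2n}_c\big(\{p\in\widehat V: r\leq\|F(p)\|<r'\}\big)=0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thmB}, assuming Theorem \ref{thm:shell}]
Suppose that a component $C$ of $\{\|F\|<r'\}$ does not meet $\{\|F\|<r\}$. Then $C$ is open and closed in $\{r\leq\|F\|<r'\}$. It is an oriented manifold of real dimension $2n$, so $H^{2n}_c(C)\neq0$, a contradiction. We may add any constant to $F$. So the hypothesis of Lemma \ref{lem:formal}(e) holds, and Subsection \ref{sub:red} finishes the proof.
\end{proof}

We turn to Theorem \ref{thm:shell}. Fix a stratum $S$ of dimension $s$. For continuous functions $\varphi\leq\varphi'$ on $S$, put
$$\mathcal T(\varphi,\varphi')=\big\{(p,\lambda)\in\widehat V\times S:\ e^{\varphi(\lambda)}\leq|g(p,\lambda)|<e^{\varphi'(\lambda)}\big\}.$$

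\subsection{Thin shells}

\begin{lem}\label{lem:AF}
Let $u\leq u'$ be smooth strictly plurisubharmonic functions on a complex manifold $O$ of dimension $s$. Assume that $\{u\leq1\}\cap\operatorname{supp}(u'-u)$ is compact. Then $H^j_c(\{u\leq0<u'\},\mathcal H)=0$ for every $j>s$ and every local system $\mathcal H$ on $O$.
\end{lem}

\begin{proof}
The group is the direct limit of the groups $H^j_c(\{u\leq\eta,\ u'>\eta'\},\mathcal H)$, where first $\eta$ and then $\eta'$ decrease to $0$. So it suffices to treat these groups for $0<\eta<\eta'<1$. By Sard's theorem we may assume that $\eta$ and $\eta'$ are regular values of $u$ and $u'$, and that the two level sets are transverse. Then $W=\{u\leq\eta,\ u'\geq\eta'\}$ is a compact manifold with corners, and the group is $H^j(W,W\cap\{u'=\eta'\};\mathcal H)$.

Perturb $u'$ slightly, away from $\{u'=\eta'\}$, to a Morse function on the manifold with boundary $\{u\leq\eta\}$. As the level of $u'$ increases, a cell is attached at each interior critical point, and at each boundary point where $du'+\mu\,du=0$ with $\mu>0$. The other boundary critical points do not change the homotopy type. The dimension of the cell is at most the index of the Hessian of $u'+\mu u$, with $\mu=0$ at an interior point. This function is strictly plurisubharmonic, so the index is at most $s$.
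\end{proof}

\begin{lem}\label{lem:thin}
Let $B\subset S$ be a good ball of width $\varepsilon$. Let $\varphi\leq\varphi'$ be smooth strictly plurisubharmonic functions on $S$ such that $\varphi'-\varphi$ has compact support in $B$ and $e^{\varphi'}-e^\varphi<\varepsilon$. Then $H^{2n}_c(\mathcal T(\varphi,\varphi'))=0$.
\end{lem}

\begin{proof}
Write $\mathcal T=\mathcal T(\varphi,\varphi')$. It lies over $B$. With the notation of \eqref{eq:gnu}, put
$$\mathcal T_\nu=\big\{(x,\lambda)\in\mathcal T\cap(N_\nu\times B):\ |g_\nu(\lambda)|\geq e^{\varphi(\lambda)},\ f(x)\in\R_{\geq0}\,g_\nu(\lambda)\big\}.$$
On $\mathcal T_\nu$ we have $|f|=|g|-|g_\nu|<\varepsilon$. The sets $\mathcal T_\nu$ are disjoint, closed in $\mathcal T$ and locally finite. Let $\mathcal T_0$ be their union.

We first show that $\mathcal T\setminus\mathcal T_0$ has no compactly supported cohomology. Lift the fields of Lemma \ref{lem:fields} to $\widehat V\times B$, and on $\{g\neq0\}$ put
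$$\zeta=\cos(\arg g)\,\zeta_1+\sin(\arg g)\,\zeta_2 .$$
Along a trajectory of $\zeta$, both $\lambda$ and $\arg g$ are constant and $|g|$ increases at unit speed. The fibres of $\X$ are compact and the fields are tangent to $\D$. So a trajectory in $\mathcal T$ can cease to exist only if its projection to $\X$ tends to $\D_0$. Also, a trajectory cannot leave $N_\nu\times B$ while $|f|<2\varepsilon$, because $\zeta$ is tangent to the side. In particular $\mathcal T_0$ is invariant under the forward flow inside $\mathcal T$.

Follow a point of $\mathcal T$ backwards. Suppose that its trajectory tends to $\D_0$ no later than the time at which $|g|$ would reach $e^\varphi$. Then the trajectory lies in some $N_\nu\times B$, and $f$ tends to $0$ along it. So $g$ tends radially to $g_\nu(\lambda)$, and the starting point belongs to $\mathcal T_\nu$. Hence every point of $\mathcal T\setminus\mathcal T_0$ flows backwards, inside $\mathcal T\setminus\mathcal T_0$, to the hypersurface $|g|=e^\varphi$. This defines a continuous retraction. Since $\mathcal T\setminus\mathcal T_0$ is open in $\{|g|\geq e^\varphi\}$, the fibres of the retraction are half-open intervals. Therefore $R\Gamma_c(\mathcal T\setminus\mathcal T_0)=0$, and
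$$R\Gamma_c(\mathcal T)=\bigoplus_\nu R\Gamma_c(\mathcal T_\nu).$$

Fix $\nu$. Put $O=\{\lambda\in B:g_\nu(\lambda)\neq0\}$ and $\mathcal G=Rf_!\C_{N_\nu}$. Pull $\mathcal G$ back by the map
$$O\times[0,\varepsilon)\to\C,\qquad(\lambda,\tau)\mapsto\tau\,g_\nu(\lambda)/|g_\nu(\lambda)|,$$
and let $\mathcal P$ be the direct image with proper supports on $O$. The pull-back has locally constant cohomology on $O\times\{0\}$ and on $O\times(0,\varepsilon)$. So the cohomology sheaves of $\mathcal P$ are local systems, with stalks $H^b(\Phi_\nu)$.

The set $\mathcal T_\nu$ lies over
$$O_\nu=\{\varphi-\log|g_\nu|\leq0<\varphi'-\log|g_\nu|\}\subset O,$$
where it corresponds to the range $0\leq\tau<e^{\varphi'}-|g_\nu|$. The remaining values of $\tau$ form a half-open interval not containing $0$, and contribute nothing. Thus $R\Gamma_c(\mathcal T_\nu)=R\Gamma_c(O_\nu,\mathcal P)$.

The function $\log|g_\nu|$ is pluriharmonic on $O$. So Lemma \ref{lem:AF} gives $H^a_c(O_\nu,\mathcal H^b\mathcal P)=0$ for $a>s$. Proposition \ref{prop:GV} gives $\mathcal H^b\mathcal P=0$ for $b>n+(n-1-s)$. Hence $R\Gamma_c(\mathcal T_\nu)$ has no cohomology above degree $2n-1$.
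\end{proof}

\subsection{Shells over a stratum}
The widths of the good balls may tend to zero at the boundary of $S$. The next lemma avoids this difficulty by using the equation $h$ of that boundary as a weight. Put $\varphi_0=\log\|\lambda\|$. It is strictly plurisubharmonic on $S\subset\{\lambda_j=1\}$.

\begin{lem}\label{lem:stratum}
For all real $a<b$ we have $H^{2n}_c(\mathcal T(\varphi_0+a,\varphi_0+b))=0$.
\end{lem}

\begin{proof}
Let $d=\deg h$, and scale $h$ so that the function $\omega=\log|h|-d\cdot\varphi_0$ is negative on $S$. The sets $\{\omega\geq-M\}$ are compact. Consider the smooth convex non-decreasing functions $\chi\colon\R\to\R$ such that
$$\chi=a\ \text{near}\ -\infty,\qquad\chi'\leq\frac1{2d},\qquad\chi(0)\leq b .$$
For such $\chi$, the function $\varphi=\varphi_0+\chi(\omega)$ is strictly plurisubharmonic, since
$$i\partial\bar\partial\varphi=\big(1-d\cdot\chi'(\omega)\big)\,i\partial\bar\partial\varphi_0+\chi''(\omega)\,i\partial\omega\wedge\bar\partial\omega .$$
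Moreover $\beta=\varphi-\varphi_0-a$ is non-negative and has compact support in $S$.

We may take for $\chi$ a smoothing of $\max(a,\,b'+x/m)$, with $b'<b$ close to $b$ and $m$ large. So every compact subset of $\mathcal T(\varphi_0+a,\varphi_0+b)$ lies in one of the open subsets $\mathcal T(\varphi_0+a,\varphi)$. It suffices to show that these have vanishing $H^{2n}_c$.

Cover the support of $\beta$ by good balls $B_1,\dots,B_q$. Choose smooth functions $\varpi_i\geq0$, compactly supported in $B_i$, whose sum is $1$ on that support. For a positive integer $M$, the functions
$$\varphi_0+a+\frac{l+\varpi_1+\dots+\varpi_i}{M}\,\beta\qquad(0\leq l<M,\ 0\leq i\leq q)$$
form an increasing chain from $\varphi_0+a$ to $\varphi$. Each differs by $O(1/M)$ in the $C^2$ norm, on a fixed compact set, from a convex combination of these two functions. So for large $M$ they are all strictly plurisubharmonic, and Lemma \ref{lem:thin} applies to each consecutive pair. Finally, for $\varphi_1\leq\varphi_2\leq\varphi_3$, the set $\mathcal T(\varphi_1,\varphi_2)$ is open in $\mathcal T(\varphi_1,\varphi_3)$, with complement $\mathcal T(\varphi_2,\varphi_3)$. The long exact sequences give the result.
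\end{proof}

\subsection{Inverting the Radon transform}

\begin{proof}[Proof of Theorem \ref{thm:shell}]
For $r>0$ consider the closed set
$$\mathcal I_r=\{(p,[\lambda])\in\widehat V\times\PP^{n-1}:\ |\lambda\cdot F(p)|\geq r\|\lambda\|\}.$$
Its projection to $\widehat V$ is proper. The fibre over $p$ is homeomorphic to
$$\{\lambda\in\C^n:\ \lambda\cdot F(p)=1,\ \|\lambda\|\leq1/r\}.$$
This is a compact convex set, and it is non-empty exactly when $\|F(p)\|\geq r$. So pull-back gives isomorphisms $R\Gamma_c(\{\|F\|\geq r\})\simeq R\Gamma_c(\mathcal I_r)$, compatible with restriction from $r$ to $r'$. Therefore
$$R\Gamma_c(\{r\leq\|F\|<r'\})\simeq R\Gamma_c(\mathcal I_r\setminus\mathcal I_{r'}).$$
The part of $\mathcal I_r\setminus\mathcal I_{r'}$ over a stratum $S$ is $\mathcal T(\varphi_0+\log r,\varphi_0+\log r')$. Its $H^{2n}_c$ vanishes by Lemma \ref{lem:stratum}. The long exact sequences of the filtration in Lemma \ref{lem:strata} complete the proof.
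\end{proof}

\section{Applications to connections and uniformizers}\label{sec:conn}

\begin{proof}[Proof of Theorem \ref{thmA}]
Keep the notation $\sigma$, $Z$, $H$ of Subsection \ref{sub:dev}, and put $\mathfrak h=\Lie(H)$. For $p\in\wt V$, let $\sigma(p)\in Z$ be the value of $\sigma$ at the image of $p$ in $\wt Y$. The identity component of $H$ is commutative, so its exponential map is a covering. Hence
$$\wt V\times\mathfrak h\longrightarrow V\times_YZ,\qquad(p,v)\longmapsto\big(p,\sigma(p)\exp v\big)$$
is a covering of a connected component $W$ of the smooth variety $V\times_YZ$. Under this map $\Omega|_Z$ pulls back to $dv$. So the coordinates of $v$ are integrals of closed regular forms on $W$.

Define a morphism $\kappa\colon W\to G$ by $p=z\cdot\kappa(p,z)$. On the covering we have $\kappa=\exp(-v)\dev(p)$. Thus $(v,\kappa)\colon\wt V\times\mathfrak h\to\mathfrak h\times G$ differs from $(v,\dev)$ by a biholomorphism of $\mathfrak h\times G$. In particular it is a submersion at some point.

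Choose a dense Zariski open set $G'\subset G$ with an \'etale morphism $x\colon G'\to\C^{\dim G}$. Theorem \ref{thmB}, applied on $\kappa^{-1}(G')$, shows that $(v,x\circ\kappa)$ has the Iversen property. By Lemma \ref{lem:formal}(a), (c) and (d), so does $(v,\kappa)$. Hence $(v,\dev)$ has it, and so does $\dev$.

For the last assertion, replace $V$ by the Zariski open subset where it is transverse to the leaves. Then $\dev(\wt V)$ is open and dense in $G$. So $\sigma(\wt Y)\cdot\dev(\wt V)$ is open and dense in $P$, and it is a union of leaves meeting $V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
Let $c\colon\wt Y\to G/B$ be a chart. The jets of the charts $g\circ c$, for $g\in G$, form an algebraic principal bundle $P\to Y$ with a flat connection. Its leaves are the graphs of the jets of these charts \cite[Section 3.2]{BCFN}.

Let $C$ be a component of $c^{-1}(U)$, with $U$ open and connected. Choose $y_0\in C$ and put $x_0=c(y_0)$. The jets with value $x_0$ form a smooth subvariety of $P$. It is transverse to the leaves because charts are local biholomorphisms. Let $V$ be its component through the jet of $c$ at $y_0$.

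A point of $\wt V$ gives a pair $(y,g)\in\wt Y\times G$ with $c(y)=g^{-1}x_0$. By Theorem \ref{thmA} the map $g\colon\wt V\to G$ has the Iversen property. By Lemma \ref{lem:formal}(b), so does the map $c(y)\colon\wt V\to G/B$. The component of its preimage of $U$ through $(y_0,1)$ projects into $C$. So $c(C)$ is dense in $U$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corE}]
Let $F_0$ and $F_1$ be the integrals of the forms on $T_0$ and $T_1$. With suitable constants of integration, the holonomy germ is $F_1^{-1}\circ F_0$. Let $\gamma$ be a path in $T_0$ starting at $p$. By Theorem \ref{thmB} and Lemma \ref{lem:formal}(f), the germ $F_1^{-1}$ continues along paths arbitrarily close to $F_0\circ\gamma$. Since $F_0$ is a local biholomorphism, these are the images of paths close to $\gamma$.
\end{proof}

\section{Application to exponential equations}\label{sec:exp}

Let $A$ be a semiabelian variety. For a connected algebraic subgroup $A'$ we write $TA'=\Lie(A')\times A'$. We use the Ax-Schanuel theorem in the following form.

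\begin{fct}[\cite{Ax,Ki09}]\label{fct:Ax}
Let $\Sigma$ be an irreducible analytic germ contained in a coset of the graph of $\exp_A$. Let $A'$ be the smallest connected algebraic subgroup of $A$ such that $\Sigma$ lies in a coset of $TA'$. Then the Zariski closure of $\Sigma$ has dimension at least $\dim A'+\dim\Sigma$.
\end{fct}

Define $\delta\colon TA\to A$ by $\delta(z,w)=w-\exp_A(z)$. The next lemma is known; see \cite{Ki19} for the case of tori.

\begin{lem}\label{lem:rotund}
If $V\subset TA$ is rotund, then $\delta|_V$ is a submersion at some smooth point.
\end{lem}

\begin{proof}
There are only countably many subgroups $A'$. So we can choose a smooth point $p$ at which $\delta|_V$ has its maximal rank $e$, and at which each projection $V\to TA/TA'$ has its generic fibre dimension. Let $\Sigma$ be the germ at $p$ of the fibre of $\delta|_V$, and let $A'$ be as in Fact \ref{fct:Ax}. Let $V'$ be the image of $V$ in $TA/TA'$. The Zariski closure of $\Sigma$ in $V$ lies in a fibre of $V\to V'$. Hence
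$$\dim V-\dim V'\geq\dim A'+\dim V-e .$$
By rotundity, $e\geq\dim A'+\dim V'\geq\dim A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
The invariant $1$-forms on $A$ pull back under $\delta$ to closed algebraic forms. By Lemma \ref{lem:rotund}, the smooth points at which $\delta|_V$ is a submersion form a dense Zariski open subset $V_0$. The map $\delta$ lifts to a map $\wt V_0\to\Lie(A)$, to which Theorem \ref{thmB} applies. By Lemma \ref{lem:formal}(a) and (b), the map $\delta\colon V_0\to A$ has the Iversen property.

Put $O=\delta(V_0)$. It is open and dense. If $U\subset A$ is open and connected, then $O\cap U$ contains the image of a component of the preimage of $U$ in $V_0$. That image is connected and dense in $U$, so $O\cap U$ is connected.
\end{proof}

\begin{exam}\label{ex:omit}
The set of unsolvable translates can be Zariski dense, so Corollary \ref{corC} has no analogue for the Zariski topology. Let $A=(\C^*)^2$ and
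$$V=\{z_1=0,\ z_2(w_1-1)=1,\ w_2\neq1\}.$$
This variety is rotund. The complement of $\delta(V)$ is the union of $\{a_1=1\}$ and the transcendental curve $\{a_2=e^{-1/(a_1-1)}\}$.
\end{exam}

\begin{rem}\label{rem:limit}
An exact solution would correspond to the case $r=0$ of the argument in Section \ref{sec:proof}. The proof of Lemma \ref{lem:stratum} needs $r>0$. This is what lets the weight $\varphi$ agree with $\varphi_0+\log r$ outside a compact subset of the stratum, so that finitely many good balls suffice. Example \ref{ex:omit}, where $V$ is not free, shows that the restriction cannot be removed without using freeness. Exponential-Algebraic Closedness and the quasiminimality conjecture are therefore not settled by this paper.
\end{rem}

\end{document}
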